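\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{ConvLem}{Convexity Lemma}
\newtheorem*{InertLem}{Tilted Inertia Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\def\real{{\mathbb R}}
\def\E{{\mathcal E}}
\def\A{{\mathcal A}}
\def\ep{\varepsilon}
\begin{document}
\title[Exponential moments of distance]{Exponential moments of distance and the radius of a set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Each exponential moment of the distance between two points of a set in $\real^n$, $n\ge2$, is matched by a ball of exactly one radius. Unless the set is a ball, this radius is shown to increase strictly with the order of the moment, from the volume radius to half the diameter. The comparison problem for higher chord power integrals is thereby solved for their generating function; the comparison of two single powers is not obtained. Consequences include sharp inequalities between Gaussian moments and an explicit criterion for a ball to minimize an attractive-repulsive energy.
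\end{abstract}
\maketitle

Symmetrization compares an interaction energy with the volume. It says little about two energies that are both minimized by the ball, because it moves them in the same direction. The aim here is to make such a comparison by joining the energies in a continuous family and applying a rearrangement inequality separately under each exponential weight. The resulting local information can be integrated along the family with no loss in the constants.

\section{Blaschke's problem for chord integrals}

For a convex body $E\subset\real^n$ let $I_\gamma(E)=\int|E\cap L|^\gamma\,dL$, where $dL$ is the invariant measure on lines. These chord power integrals are moments of distance:
$$\int_{E\times E}|x-y|^\alpha\,dx\,dy=\frac{c_n}{(n+\alpha)(n+\alpha+1)}\ I_{n+1+\alpha}(E)\ ,\qquad\alpha>-n\ .$$
Blaschke asked which relations hold among them (\cite{Blaschke}; see \cite{Sulanke} and chapter~4 in \cite{Santalo}). The sharp comparison of one integral with the volume is classical (\cite{Carleman}, \cite{Davy}, \cite{Schneider}), and the recent Brunn-Minkowski inequalities of \cite{LWZ} and \cite{LLS} also treat one index at a time. To compare two indices, attach to $I_\gamma(E)$ the radius of the ball with the same integral. For $0\le\gamma<1$ the integrals are classical and fractional perimeters. There the radius is conjectured to be monotone (\cite{DNRV}; see also \cite{FLZ}), and the comparison with the endpoint $\gamma=0$ was proved in \cite{FIL}. The other range in which the ball minimizes every integral at given volume is $\gamma>n+1$, and there one asks whether the radius increases with $\gamma$.

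We answer this question for the generating function of the even moments, with no convexity assumption. We do not prove the statement for two single powers, which to our knowledge remains open in general.

Let $n\ge2$. A \emph{density} is a measurable function $f$ on $\real^n$ with compact support, $0\le f\le1$ and $\int f>0$. We call $f$ a ball if it agrees almost everywhere with the characteristic function of a ball, and $B_R$ denotes the ball of radius $R$ about the origin. For a positive nondecreasing continuous kernel $K$, the radius $R_K(f)$ is defined by
$$\E_K(f)=\int_{\real^n\times\real^n}K(|x-y|)f(x)f(y)\,dx\,dy=\E_K\big(B_{R_K(f)}\big)\ .$$
With $d\xi$ denoting normalized surface measure, set
$$j(r)=\int_{S^{n-1}}e^{r\xi_1}\,d\xi=\sum_{k=0}^\infty\frac{r^{2k}}{4^kk!\,(n/2)_k}\ ,$$
and write $M_f(t)$ and $R_f(t)$ for the energy and the radius given by the kernel $j(tr)$, $t\ge0$. For a convex body
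$$M_E(t)=c_n\sum_{k=0}^\infty\frac{I_{n+1+2k}(E)\ t^{2k}}{4^kk!\,(n/2)_k\,(n+2k)(n+2k+1)}\ .$$

\begin{thm}\label{main}
If the density $f$ is not a ball, then $R_f'(t)>0$ for all $t>0$. Moreover
\begin{equation}\label{limits}
\lim_{t\to0}R_f(t)=R_f(0)=\bigg[\frac1{|B_1|}\int f\bigg]^{1/n}\ ,\qquad
\lim_{t\to\infty}R_f(t)=\frac12\operatorname{diam}(\operatorname{supp}f)\ .
\end{equation}
In particular, for $0\le t_1<t_2$ balls are the only minimizers of $M_f(t_2)$ among densities with a given value of $M_f(t_1)$.
\end{thm}

\begin{thm}\label{kernels}
Let $\nu$ be a positive measure on $[0,\infty)$ whose support contains at least two points, and let $g$ be positive and strictly increasing on $[0,\infty)$. Suppose that
\begin{equation}\label{pair}
K_1(r)=\int j(tr)\,d\nu(t)\ ,\qquad K_2(r)=\int j(tr)\,g(t)\,d\nu(t)
\end{equation}
are finite for all $r$. Then $R_{K_1}(f)\le R_{K_2}(f)$ for every density, with equality only for balls.
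\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
The argument uses two lemmas, which are stated after the proof. They refer to the probability measure on $B_r$ with density proportional to $e^{x_1}$. Denote its barycenter by $q(r)e_1$ and the trace of its covariance by $v(r)$, and put
$$\phi(r)=\ln\int_{B_r}e^{x_1}\,dx\ ,\qquad h(r)=\phi(r)-q(r)\ .$$
A dot will stand for $r\,d/dr$. By the Convexity Lemma, $v=F(h)$ for an increasing convex function $F$ on $\real$. Define the smooth functions
$$\Phi(z)=\ln\int_{\real^n}e^{z\cdot x}f(x)\,dx\ ,\qquad\Psi(z)=\frac12\big[\Phi(z)+\Phi(-z)\big]\ ,$$
and for $p>0$
\begin{equation}\label{mean}
m(t)=\frac1p\,\ln\int_{S^{n-1}}e^{p\Psi(t\xi)}\,d\xi\ .
\end{equation}
For the ball $B_R$ this equals $\phi(tR)-n\ln t$. Since $\dot\phi>n$, the equation
\begin{equation}\label{radius}
m(t)=\phi(r)-n\ln t\ ,\qquad r=tR(t)
\end{equation}
determines a smooth positive function $R(t)$ for $t>0$. Factoring $e^{t\xi\cdot(x-y)}$ shows that $M_f=e^{2m}$ when $p=2$, so in that case $R=R_f$. The value of $p$ plays no role below.
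\medskip

\noindent{\sc Step 1:} apply the Tilted Inertia Lemma at $z$ and at $-z$, and average. Because $f$ is not a ball and $F$ is convex,
\begin{equation}\label{step1}
t^2\Delta\Psi(z)>F\big(\Psi(z)-z\cdot\nabla\Psi(z)+n\ln t\big)\ ,\qquad t=|z|>0\ .
\end{equation}
\smallskip

\noindent{\sc Step 2:} the same inequality holds for the radial function $m$. Let $\langle\,\cdot\,\rangle$ be the average over the sphere $z=t\xi$ with respect to the probability measure $e^{p(\Psi-m)}\,d\xi$. Then $m'=\langle\partial_t\Psi\rangle$. Spherical means commute with the Laplacian, and this fact applied to $e^{p\Psi}$ gives
$$m''+\frac{n-1}t\,m'=\langle\Delta\Psi\rangle+p\Big[\langle|\nabla\Psi|^2\rangle-\langle\partial_t\Psi\rangle^2\Big]\ge\langle\Delta\Psi\rangle\ .$$
The inequality $u\ln u\ge u-1$ for $u=e^{p(\Psi-m)}$ gives $\langle\Psi\rangle\ge m$. Now average \eqref{step1}, using Jensen's inequality and then the monotonicity of $F$:
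\begin{equation}\label{step2}
t^2m''+(n-1)\,t\,m'>F\big(m-t\,m'+n\ln t\big)\ .
\end{equation}
\smallskip

\noindent{\sc Step 3:} set $Q=t\,m'$ and $D=Q-q$, where $q,\dot q,h,v$ are evaluated at $r=tR(t)$. Differentiating \eqref{radius} with $\dot\phi=n+q$,
\begin{equation}\label{slope}
\frac{t\,r'}r=\frac{n+Q}{n+q}\ ,\qquad\frac{t\,R'}R=\frac D{n+q}\ .
\end{equation}
The left side of \eqref{step2} is $t\,Q'+(n-2)Q$. By the Convexity Lemma the right side is
$$F(h-D)\ge v-2qD=\dot q+(n-2)q-2qD\ .$$
Thus $t\,Q'>\dot q-(n-2+2q)D$. Since $t\,D'=t\,Q'-\dot q\,t\,r'/r$, it follows that
\begin{equation}\label{step3}
t\,D'>-\Big[n-2+2q+\frac{\dot q}{n+q}\Big]\,D\ .
\end{equation}
The bracket is positive, so $D'>0$ wherever $D\le0$. As $t\to0$ the functions $m$ and $m'$ stay bounded, hence $r\to0$ and $D\to0$. If $D(t_0)\le0$ for some $t_0>0$, then $D$ would be negative and increasing throughout $(0,t_0)$, which is incompatible with this limit. Therefore $D>0$, and $R'>0$ by \eqref{slope}.
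\medskip

\noindent{\sc Step 4:} it remains to find the limits. Equation \eqref{radius} can be written
$$m(t)=n\ln R(t)+\ln\int_{B_1}e^{rx_1}\,dx\ ,$$
and $m(t)\to\ln\int f$ as $t\to0$. This gives the first limit in \eqref{limits}. Let $\omega(\xi)$ be the width of the essential support of $f$ in the direction $\xi$. Then
\begin{equation}\label{width}
0\le\Psi(t\xi)-\ln\int f\le\frac t2\,\omega(\xi)\ ,\qquad\lim_{t\to\infty}\frac{\Psi(t\xi)}t=\frac{\omega(\xi)}2\ ,
\end{equation}
where the lower bound is the Cauchy-Schwarz inequality. Hence $\limsup m(t)/t\le\frac12\max\omega$. For a spherical cap $U$ of normalized measure $|U|$, Jensen's inequality gives
$$m(t)\ge\frac1p\ln|U|+\frac1{|U|}\int_U\Psi(t\xi)\,d\xi\ .$$
Divide by $t$, let $t\to\infty$, and then shrink $U$ to a maximum point of the continuous function $\omega$. It follows that $m(t)/t$ tends to $\frac12\max\omega$, which is half the diameter. Since $\phi(r)/r\to1$ as $r\to\infty$, \eqref{radius} shows that $R(t)$ has the same limit.
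\end{proof}

\begin{rem}
Reading the derivatives of $\Phi$ as moments of a tilted measure is a standard device in convex geometry (\cite{Klartag}, \cite{BMR}). The comparison with a ball through a differential inequality and a single crossing is in the spirit of Chiti's reverse H\"older inequality \cite{Chiti}. The exponential kernel is needed because it factors in each direction, so that $x$ and $y$ can be rearranged independently. A power of $|x-y|$ does not factor in this way.
\end{rem}

\begin{ConvLem}
The functions $q$ and $\dot q$ are positive, and
\begin{equation}\label{identities}
\dot\phi=n+q\ ,\qquad v=\dot q+(n-2)q\ ,\qquad\dot h>\frac{n-1}2\ ,\qquad\dot v=2q\,\dot h\ .
\end{equation}
Consequently $h$ maps $(0,\infty)$ bijectively onto $\real$, and $F=v\circ h^{-1}$ is increasing and convex with $F'(h(r))=2q(r)$.
\end{ConvLem}

This calculation is carried out in the Appendix. The second lemma is the geometric input. It extends to exponential weights the fact that the ball has the least moment of inertia, and it rests on the bathtub principle (Theorem~1.14 in \cite{LL}).

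\begin{InertLem}
For every density $f$ and every $z\ne0$
\begin{equation}\label{inertia}
|z|^2\Delta\Phi(z)\ge F\big(\Phi(z)-z\cdot\nabla\Phi(z)+n\ln|z|\big)\ .
\end{equation}
If equality holds at one point, then $f$ is a ball.
\end{InertLem}

\begin{proof}
Replacing $f(x)$ by $f(x/t)$ changes $\Phi(z)$ into $\Phi(tz)+n\ln t$. After a dilation and a rotation one may therefore take $z=e_1$. The vector $\nabla\Phi(e_1)$ is the barycenter of the probability measure proportional to $e^{x_1}f(x)\,dx$, and $\Delta\Phi(e_1)$ is the trace of its covariance. A translation of $f$ adds a linear function to $\Phi$ and changes neither side of \eqref{inertia}.

Choose $r$ with $h(r)=\Phi(e_1)-\partial_1\Phi(e_1)$, and translate $f$ so that $\nabla\Phi(e_1)=q(r)e_1$. Then $\Phi(e_1)=h(r)+q(r)=\phi(r)$. The measures $e^{x_1}f\,dx$ and $e^{x_1}\chi_{B_r}\,dx$ now have the same mass and the same barycenter, so
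\begin{equation}\label{remainder}
\Delta\Phi(e_1)-v(r)=e^{-\phi(r)}\int_{\real^n}\big(f-\chi_{B_r}\big)\big(|x|^2-r^2\big)\,e^{x_1}\,dx\ .
\end{equation}
The integrand is nonnegative because $0\le f\le1$, and it vanishes almost everywhere only if $f=\chi_{B_r}$. Finally $v(r)=F(h(r))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernels}]
This is the usual single-crossing argument for a monotone likelihood ratio \cite{Karlin}. Suppose that $f$ is not a ball, and put
$$\rho=R_{K_1}(f)\ ,\qquad\delta(t)=M_f(t)-M_{B_\rho}(t)\ .$$
The function $\delta$ is continuous and $\int\delta\,d\nu=0$, so $\delta(t_0)=0$ for some $t_0\ge0$. It has the sign of $R_f(t)-\rho$, which by Theorem~\ref{main} is the sign of $t-t_0$. Since $\nu$ is not concentrated at $t_0$,
$$\E_{K_2}(f)-\E_{K_2}(B_\rho)=\int\delta(t)\big[g(t)-g(t_0)\big]\,d\nu(t)>0\ .\qedhere$$
\end{proof}

\begin{cor}
Let $0<a<b$, and let $E\subset\real^n$ be bounded and measurable with $|E|>0$. If $B$ is a ball with
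$$\int_{E\times E}e^{a|x-y|^2}\,dx\,dy=\int_{B\times B}e^{a|x-y|^2}\,dx\,dy\ ,$$
then
$$\int_{E\times E}e^{b|x-y|^2}\,dx\,dy\ge\int_{B\times B}e^{b|x-y|^2}\,dx\,dy\ ,$$
with equality only if $E$ is a translate of $B$ up to a null set.
\end{cor}

\begin{proof}
In polar coordinates the identity
$$e^{a|x|^2}=(4\pi a)^{-n/2}\int_{\real^n}e^{z\cdot x}\,e^{-|z|^2/4a}\,dz$$
puts the two kernels in the form \eqref{pair} with $g(t)=(a/b)^{n/2}\exp\big[\frac{t^2}4\big(\frac1a-\frac1b\big)\big]$.
\end{proof}

\section{Attractive-repulsive energies}

Models of flocking lead to the minimization of $\E_K(f)$ over densities of given mass, for a kernel that repels at short range and attracts at long range. For power laws with a singular repulsion that is not too strong, the minimizer is a ball once the mass is sufficiently large (\cite{BCT}, \cite{FL}). Lopes \cite{Lopes} obtained uniqueness and radial symmetry in a range of exponents where the energy is convex. For differences of the kernels \eqref{pair}, such as $e^{br^2}-\lambda e^{ar^2}$ with $0<a<b$ and $\lambda>0$, it suffices to check the sign of one integral.

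\begin{thm}\label{flock}
Let $K=K_2-K_1$ with $K_1,K_2$ as in Theorem~\ref{kernels}, and suppose that
\begin{equation}\label{criterion}
\int_{B_R}K(|Re_1-y|)\,dy\ge0\ .
\end{equation}
Then the translates of $B_R$ are the only minimizers of $\E_K$ among densities of mass $|B_R|$. If equality holds in \eqref{criterion}, they are the only minimizers among all densities.
\end{thm}

\begin{proof}
Put $e(\rho)=\E_K(B_\rho)$. Theorem~\ref{kernels} gives
$$\E_K(f)\ge e\big(R_{K_1}(f)\big)\ ,$$
strictly unless $f$ is a ball. If $f$ has mass $|B_R|$, then $M_f\ge M_{B_R}$ by Theorem~\ref{main}, so $R_{K_1}(f)\ge R$. The problem is reduced to the behavior of $e$.

The derivative $e'(R)$ is $2|\partial B_R|$ times the integral in \eqref{criterion}. On the other hand $M_{B_\rho}(t)=\big[\int_{B_\rho}e^{tx_1}dx\big]^2$, so that
$$\rho\,e'(\rho)=2n\,|B_\rho|^2\int\big[g(t)-1\big]\,G(\rho t)\,d\nu(t)\ ,\qquad G(r)=\frac{j(r)}{|B_1|}\int_{B_1}e^{rx_1}\,dx\ .$$
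The function $G$ is a power series in $r^2$ with positive coefficients, so $rG'/G$ is strictly increasing. Hence $G(\rho t)/G(Rt)$ is strictly increasing in $t$ for $\rho>R$ and strictly decreasing for $\rho<R$. Since $e'(R)\ge0$, the number $t_*=\inf\{t:g(t)\ge1\}$ is finite, and $g-1$ is negative to its left and positive to its right. For $\rho>R$ one obtains
$$\int[g-1]\,G(\rho t)\,d\nu>\frac{G(\rho t_*)}{G(Rt_*)}\int[g-1]\,G(Rt)\,d\nu\ ,$$
and the opposite inequality holds for $\rho<R$. Thus $e$ is strictly increasing on $[R,\infty)$. If $e'(R)=0$, it is also strictly decreasing on $(0,R]$.
\end{proof}

Condition \eqref{criterion} is sufficient; it is not claimed to give the least mass at which the ball is optimal.

\section{Inequalities of Bieberbach and Urysohn}

The two ends of Theorem~\ref{main} are the two sides of the isodiametric inequality, so the radii $R_f(t)$ refine that inequality into a continuous chain. Using the geometric mean in \eqref{mean} gives a second chain, which ends at Urysohn's inequality.

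\begin{thm}\label{urysohn}
For a density $f$ and $t>0$, define $R(t)$ by
$$\int_{S^{n-1}}\ln\bigg[\int_{\real^n}e^{t\xi\cdot x}f(x)\,dx\bigg]\,d\xi=\ln\int_{B_{R(t)}}e^{tx_1}\,dx\ .$$
Unless $f$ is a ball, $R(t)$ increases strictly from the volume radius of $f$ to half the mean width of its support.
\end{thm}

\begin{proof}
The left side is $m(t)=\int\Psi(t\xi)\,d\xi$, and $R$ is given by \eqref{radius}. If $\langle\,\cdot\,\rangle$ is the uniform average, then
$$m=\langle\Psi\rangle\ ,\qquad m'=\langle\partial_t\Psi\rangle\ ,\qquad m''+\frac{n-1}t\,m'=\langle\Delta\Psi\rangle\ .$$
So \eqref{step2} follows from \eqref{step1} by Jensen's inequality. Step~3 and the limit at zero are unchanged. By \eqref{width} and dominated convergence, $m(t)/t\to\frac12\int\omega\,d\xi$ as $t\to\infty$, and $R(t)$ has the same limit.
\end{proof}

\section{Stability}

The remainder in \eqref{remainder} measures the distance to a ball, and it survives the integration in Step~3. For a density of mass $|B_1|$ let
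$$\A(f)=\inf_{a\in\real^n}\|f-\chi_{a+B_1}\|_{L^1(\real^n)}\ .$$

\begin{thm}\label{stable}
Let $0<t_1<t_2$ and $d>2$. There is a constant $c=c(n,d,t_1,t_2)>0$ such that
$$\ln\frac{R_f(t_2)}{R_f(t_1)}\ge c\,\A(f)^2$$
for every density of mass $|B_1|$ whose support has diameter at most $d$. The exponent $2$ cannot be lowered.
\end{thm}

\begin{proof}
Below $c$ and $C$ are positive constants depending only on $n,d,t_1,t_2$. Let $|z|=t\in[t_1,t_2]$. The point $\nabla\Phi(z)$ lies in the convex hull of the support, so
$$\big|\Phi(z)-z\cdot\nabla\Phi(z)-\ln|B_1|\,\big|\le td\ .$$
Hence the radius $r$ chosen in the proof of the Tilted Inertia Lemma stays in a compact subset of $(0,\infty)$. Let $\tilde f$ be the dilated, rotated and translated density used there. Both $B_r$ and the support of $\tilde f$ lie in a fixed ball, within which $\{x:\big||x|^2-r^2\big|<\ep\}$ has measure at most $C\ep$. Put $\eta=\|\tilde f-\chi_{B_r}\|_1$. Taking $\ep=\eta/2C$ shows that \eqref{remainder} is at least $c\,\eta^2$. Since $\tilde f$ has mass $|B_t|$,
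$$t^n\A(f)\le\|\tilde f-\chi_{B_t}\|_1\le\eta+\big|\,|B_r|-|B_t|\,\big|\le2\eta\ .$$

Thus $c\,\A(f)^2$ can be added to the right sides of \eqref{step1}, \eqref{step2} and \eqref{step3}. The bracket in \eqref{step3} is bounded because $1\le R_f(t)\le d/2$, so
$$D'\ge c\,\A(f)^2-CD\quad\text{on }[t_1,t_2]\ ,\qquad D(t_1)\ge0\ .$$
It follows that $D(t)\ge c\,(t-t_1)\,\A(f)^2$, and integration of \eqref{slope} gives the estimate.

For the ellipsoid with semiaxes $e^\ep,e^{-\ep},1,\dots,1$ the distance $\A$ is of order $|\ep|$. Its radius $R_f(t_2)$ is a smooth function of $\ep$ with minimum value $1$ at $\ep=0$. Hence $1\le R_f(t_1)\le R_f(t_2)\le1+C\ep^2$, and no smaller exponent is possible.
\end{proof}

\section*{Appendix: Proof of the convexity lemma}

Write $\mathbb E$ for the mean with respect to $e^{x_1-\phi(r)}\chi_{B_r}\,dx$, and let $w=\mathbb E(x_1-q)^2>0$. By scaling
$$\phi(r)=n\ln r+\psi(r)\ ,\qquad\psi(r)=\ln\int_{B_1}e^{rx_1}\,dx\ ,$$
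with $q=r\psi'$ and $w=r^2\psi''$. Since $\psi$ is even and strictly convex, $q>0$. Also
$$\dot\phi=n+q\ ,\qquad\dot q=q+w>0\ ,\qquad\dot h=n-w\ .$$

Two further identities come from integration by parts. For $i\ge2$ the divergence-free field $x_1\partial_i-x_i\partial_1$ is tangent to $\partial B_r$; applied to $x_ie^{x_1}$, it gives $\mathbb E\,x_i^2=q$. Next, the integral of $\partial_1\big[(r^2-|x|^2)e^{x_1}\big]$ over $B_r$ vanishes, which gives $\mathbb E(r^2-|x|^2)=2q$. Therefore
$$v=w+(n-1)q=\dot q+(n-2)q\ ,\qquad r^2=w+(n+1)q+q^2\ .$$
Differentiate the last relation and use it again to eliminate $r^2$:
\begin{equation}\label{variance}
\dot w=2r^2-(n+1+2q)(q+w)=(n+1)q-(n-1+2q)w\ .
\end{equation}
The right side is negative whenever $w\ge(n+1)/2$. Since $w\le r^2$ tends to zero with $r$, the value $(n+1)/2$ is never reached. Hence $\dot h=n-w>(n-1)/2$. Finally, by \eqref{variance},
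$$\dot v=\dot w+(n-1)(q+w)=2q(n-w)=2q\,\dot h\ .$$
This proves \eqref{identities}. The lower bound for $\dot h$ shows that $h$ is an increasing bijection onto $\real$, and $F'=2q\circ h^{-1}$ is positive and increasing.\qed

\end{document}
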